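\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\sg}{\mathfrak S}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\ps}{\mathbf{ps}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\cpk}{\operatorname{cpk}}
\newcommand{\Des}{\operatorname{DES}}
\newcommand{\Exc}{\operatorname{EXC}}
\newcommand{\Dex}{\operatorname{DEX}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

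\begin{document}

\title[Products of Eulerian quasisymmetric functions]
{Refinements and products of Eulerian quasisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A15, 05A20, 05A30, 05E05}

\begin{abstract}
We strengthen the Shareshian--Wachs formula for the Eulerian
quasisymmetric functions in two ways. First we refine it to a formula
that records the descent set, the excedance set, and the numbers of fixed
points and cyclic peaks of a permutation. Our principal result then
concerns products of the coefficients $Q_n(t)$ of the original series.
For $m\le n$, the product $Q_m(t)Q_n(u)$ is a combination of the
polynomials $(tu)^a(t+u)^bu^c$, $c\le n-m$, with Schur positive
coefficients. The same holds for derangements, and there is a
coefficientwise analog for the joint distribution of major index and
excedance number. This proves the Schur log-concavity and
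$q$-log-concavity conjectures of Shareshian and Wachs in a stronger form,
with the best constant independent of $n$. We also prove their
$q$-unimodality conjecture for permutations of fixed cycle type, and we
show that their $(q,p)$-log-concavity conjecture is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{sw}, Shareshian and Wachs computed the joint distribution of the
major index and the excedance number by lifting a formula of Euler to an
identity of symmetric functions. In this paper we refine their identity
so that it records much more about a permutation, and we show that the
positivity of its coefficients is the first case of a positive expansion
for products of two coefficients. The refinement is elementary. The
product expansion lies deeper. It rests on the theory of Temperley--Lieb
immanants, and it settles log-concavity conjectures posed in \cite{sw}.

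The Eulerian polynomial $A_n(t)$ counts the permutations in $\sg_n$ by
excedances. Euler's formula states that
\[
\sum_{n\ge0}A_n(t)\frac{z^n}{n!}=\frac{(1-t)e^{z}}{e^{tz}-te^{z}}.
\]
Shareshian and Wachs attach to each $\s\in\sg_n$ a set $\Dex(\s)$ and the
fundamental quasisymmetric function $F_{\Dex(\s),n}(\x)$ (definitions
are collected in Section~\ref{statsec}). The \emph{Eulerian
quasisymmetric function} $Q_{n,j,k}$ is the sum of these over the
permutations with $j$ excedances and $k$ fixed points, and
$Q_{n,j}:=\sum_kQ_{n,j,k}$. Let $H(z):=\sum_{n\ge0}h_n(\x)z^n$ be the
generating function of the complete homogeneous symmetric functions, and
let $[n]_t:=1+t+\dots+t^{n-1}$. The main theorem of \cite{sw}
(Theorem~1.2 there) is
\begin{equation}\label{sweq}
\begin{split}
\sum_{n,j,k\ge0}Q_{n,j,k}\,t^jr^kz^n
&=\frac{(1-t)H(rz)}{H(tz)-tH(z)}\\
&=\frac{H(rz)}{1-\sum_{n\ge2}t[n-1]_t\,h_nz^n}.
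\end{split}
\end{equation}

This formula has been extended in several directions. Hyatt \cite{hy}
gave a version for colored permutations. Cycle type versions were found
by Sagan, Shareshian and Wachs \cite{ssw} and by Henderson and Wachs
\cite{hw}. Recently Liao and Zhu \cite{lz} added a grading by affine
length. Our first result goes in a different direction. We use a
function $F_\s(\x,\y)$ of two alphabets, in which $\y$ marks the
excedance positions, and we keep track of the number $\cpk(\s)$ of cyclic
peaks. For $1\le a\le b$ set
\[
\phi_{a,b}:=x_ay_b\prod_{c=a}^b\frac1{(1-x_c)(1-y_c)},
\]
and let
\[
\Phi:=1+\sum_{k\ge1}(-v)^k
\sum_{a_1\le b_1<a_2\le b_2<\dots<a_k\le b_k}
\phi_{a_1,b_1}\cdots\phi_{a_k,b_k}.
\]

\begin{thm}\label{refth}
We have
\begin{equation}\label{refeq}
\sum_{n\ge0}\sum_{\s\in\sg_n}F_\s(\x,\y)\,r^{\fix(\s)}v^{\cpk(\s)}
=\frac{H(r)}{\Phi}.
\end{equation}
\end{thm}

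Formula \eqref{sweq} is the case $v=1$, $\y=t\x$. While \eqref{sweq}
determines the distribution of $(\Dex,\exc,\fix)$, formula \eqref{refeq}
determines the joint distribution of the descent \emph{set}, the
excedance \emph{set}, $\fix$ and $\cpk$. The proof, given in
Section~\ref{necsec}, applies the transfer matrix method to the necklace
bijection of \cite{sw}. The case $v=1$ is close to the decrease value
theorem of Foata and Han \cite{fh}, a formula for words in several
alphabets. The distribution of cyclic valleys (which are as numerous as
cyclic peaks) and excedances over conjugacy classes, without descents, is
treated by Cooper, Jones and Zhuang \cite{cjz}.

We turn to products. Let $A_{n,j,k}(q)$ be the sum of
$q^{\maj(\s)-\exc(\s)}$ over the $\s\in\sg_n$ with $j$ excedances and $k$
fixed points, and let $A_{n,j}(q):=\sum_kA_{n,j,k}(q)$. Set
\begin{align*}
Q_n(t)&:=\sum_jQ_{n,j}\,t^j, & A_n(q,t)&:=\sum_jA_{n,j}(q)\,t^j,\\
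D_n(t)&:=\sum_jQ_{n,j,0}\,t^j, & B_n(q,t)&:=\sum_jA_{n,j,0}(q)\,t^j.
\end{align*}
We call a symmetric function \emph{positive} if its coefficients in the
Schur basis are nonnegative. We call a polynomial in $q$ \emph{positive}
if its coefficients are nonnegative. Our principal result is as follows.

\begin{thm}\label{prodth}
Let $P_n(t)$ be any one of the four sequences $Q_n(t)$, $D_n(t)$,
$A_n(q,t)$, $B_n(q,t)$. For all $0\le m\le n$ there are positive
$C_{a,b,c}$, independent of $t$ and $u$, such that
\begin{equation}\label{prodeq}
P_m(t)\,P_n(u)=\sum_{a,b\ge0}\ \sum_{c=0}^{n-m}
C_{a,b,c}\,(tu)^a(t+u)^b\,u^c .
\end{equation}
\end{thm}

For $m=0$ this is the Schur positivity that one reads off from
\eqref{sweq}. For $m=n$ it says that $Q_n(t)Q_n(u)$ is Schur positive in
$\x$ and, simultaneously, $e$-positive in $t,u$. Comparing coefficients
gives the following inequalities.

\begin{cor}\label{ineqcor}
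Let $0\le m\le n$. The symmetric functions
\begin{align}
&i\,Q_{n,i}\,Q_{m,j}-(j+1)\,Q_{n,i-1}\,Q_{m,j+1}
&&(1\le i\le j+1),\label{ineq1}\\
&Q_{m,i}\,Q_{n,j}-Q_{m,j}\,Q_{n,i}
&&(0\le i\le j)\label{ineq2}
\end{align}
are Schur positive. For each fixed $k$, these expressions remain positive
when the array $(Q_{n,j})$ is replaced by $(Q_{n,j,k})$, by
$(A_{n,j}(q))$, or by $(A_{n,j,k}(q))$.
\end{cor}

\begin{cor}\label{lccor}
For all $n,k\ge0$ and $j\ge1$, the following are positive:
\begin{gather*}
Q_{n,j}^2-\bigl(1+\tfrac1j\bigr)Q_{n,j-1}Q_{n,j+1},\\
Q_{n,j,k}^2-\bigl(1+\tfrac1j\bigr)Q_{n,j-1,k}Q_{n,j+1,k},\\
A_{n,j}(q)^2-\bigl(1+\tfrac1j\bigr)A_{n,j-1}(q)A_{n,j+1}(q),\\
A_{n,j,k}(q)^2-\bigl(1+\tfrac1j\bigr)A_{n,j-1,k}(q)A_{n,j+1,k}(q).
\end{gather*}
In the first line, $1+\frac1j$ cannot be replaced by a larger constant
independent of $n$.
\end{cor}

With $1$ in place of $1+\frac1j$, the first two lines are
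\cite[Conjecture~5.6]{sw} and the last two are the case $p=1$ of
\cite[Conjecture~5.7]{sw}. To our knowledge these conjectures have been
open until now. Schur unimodality and Schur $\gamma$-positivity were
known (see \cite{sw,swg}), but neither implies log-concavity. The closest
earlier result is due to Br\"and\'en and Vecchi \cite{bv}, whose theorem
on Chow polynomials of totally nonnegative matrices shows that the
polynomials $P_n(t)$ are real-rooted once $\x$ or $q$ is given
nonnegative real values. That yields inequalities between real numbers.
Ours hold separately for each Schur coefficient and for each power of
$q$.

Theorem~\ref{prodth} is proved in Section~\ref{prodsec}. We start from
Gessel's expansion of \eqref{sweq} in ribbon Schur functions, and we
write a product of two ribbon functions in terms of the Temperley--Lieb
immanants of Rhoades and Skandera \cite{rs1,rs2}. Lam, Postnikov and
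Pylyavskyy \cite{lpp} used these immanants to compare one product of
Schur functions with another. Here we must compare sums of many products.
We do so by closing up each Temperley--Lieb diagram and switching colors
on connected components. A closure of this kind was used for principal
minors by Skandera and Soskin \cite{ss}, and switching on components is
familiar from Krattenthaler's proof \cite{kr} that matching numbers are
log-concave. The new point is that the shift between the rows and columns
of a ribbon determinant, the restriction on the descent sets, and the
difference between $m$ and $n$ can all be built into one noncrossing
closure.

In Section~\ref{dessec} we bring in the descent number and the cycle
type. We show that log-concavity does not survive either refinement, so
that \cite[Conjecture~5.7]{sw} is false for general $p$. We also prove
the $q$-unimodality conjecture \cite[Conjecture~5.17]{sw}. Consequences
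for toric varieties, words and $\gamma$-coefficients are noted in
Section~\ref{othersec}.

\section{Permutation statistics and ribbon Schur functions}\label{statsec}

Write $[n]:=\{1,\dots,n\}$. For $\s\in\sg_n$ let
\[
\Des(\s):=\{i:\s(i)>\s(i+1)\},\qquad \Exc(\s):=\{i:\s(i)>i\}.
\]
The sizes of these sets are $\des(\s)$ and $\exc(\s)$, and $\maj(\s)$ is
the sum of the elements of $\Des(\s)$. The number of fixed points is
$\fix(\s)$. A \emph{cyclic peak} is an $i$ with $\s^{-1}(i)<i>\s(i)$, and
$\cpk(\s)$ is the number of cyclic peaks.

In the word $\s(1)\cdots\s(n)$, put a bar on each letter whose position
lies in $\Exc(\s)$. The set $\Dex(\s)$ is the descent set of the
resulting word for the order $\bar1<\dots<\bar n<1<\dots<n$. For example,
$\s=31542$ gives $\bar31\bar542$, so $\Dex(\s)=\{2,4\}$. Its cyclic peaks
are $5$ only, as $\s=(1,3,5,2)(4)$. By \cite[Lemma~2.2]{sw},
\begin{equation}\label{dexeq}
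\begin{gathered}
\sum_{i\in\Dex(\s)}i=\maj(\s)-\exc(\s),\\
|\Dex(\s)|=\des(\s)-1\quad\text{if }\s(1)\ne1.
\end{gathered}
\end{equation}

For $S\subseteq[n-1]$, a sequence $i_1\ge\dots\ge i_n\ge1$ is
\emph{$S$-compatible} if $i_l>i_{l+1}$ for all $l\in S$. The
\emph{fundamental quasisymmetric function} $F_{S,n}$ is the sum of
$x_{i_1}\cdots x_{i_n}$ over these sequences. We define
\[
F_\s(\x,\y):=\sum_{(i_1,\dots,i_n)}\ \prod_{l\in\Exc(\s)}y_{i_l}
\prod_{l\notin\Exc(\s)}x_{i_l},
\]
summed over the $\Dex(\s)$-compatible sequences. Thus
$F_\s(\x,t\x)=t^{\exc(\s)}F_{\Dex(\s),n}$. For the empty permutation all
statistics are $0$ and $F_\s=1$.

Let $(p;q)_n:=\prod_{i=0}^{n-1}(1-pq^i)$. The Gaussian polynomial is
$\qbin ba:=(q;q)_b/((q;q)_a(q;q)_{b-a})$ for $0\le a\le b$, and it is $0$
otherwise. Let $\ps$ be the substitution $x_i=q^{i-1}$, and let $\ps_m$
be the same substitution for $i\le m$, with $x_i=0$ for $i>m$. By
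\cite[Lemma~5.2]{gr}, with $\Sigma S$ denoting the sum of the elements of
$S$,
\begin{equation}\label{speceq}
\ps(F_{S,n})=\frac{q^{\Sigma S}}{(q;q)_n},\qquad
\sum_{m\ge0}\ps_m(F_{S,n})\,p^m=\frac{p^{|S|+1}q^{\Sigma S}}{(p;q)_{n+1}}
\end{equation}
for $n\ge1$. Hence $A_{n,j,k}(q)=(q;q)_n\ps(Q_{n,j,k})$. By
\eqref{sweq},
\begin{equation}\label{fixeq}
Q_{n,j,k}=h_k\,Q_{n-k,j,0},\qquad
A_{n,j,k}(q)=\qbin nkA_{n-k,j,0}(q).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{ineqcor} from Theorem~\ref{prodth}]
By \eqref{fixeq} we need only treat the four sequences of
Theorem~\ref{prodth}. Both expressions are linear in the coefficients of
$P_m(t)P_n(u)$. So it suffices to check the corresponding inequalities
for a single polynomial $(tu)^a(t+u)^bu^c$. Its coefficient of $t^ju^i$
is $\binom b{j-a}$ if $i+j=2a+b+c$, and $0$ otherwise. Assume therefore
that $i+j=2a+b+c$.

For \eqref{ineq1} put $e:=j-a$ and $f:=i-a-c$, so that $e+f=b$. We need
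$i\binom be\ge(j+1)\binom b{e+1}$. The right side vanishes unless
$f\ge1$. If $f\ge1$, then $e+1\ge i-a\ge f\ge1$, and
\[
\binom b{e+1}\Big/\binom be=\frac f{e+1}\le\frac{i-a}{j+1-a}
\le\frac i{j+1}.
\]
For \eqref{ineq2} we need $\binom b{i-a}\ge\binom b{j-a}$. This holds
because the distances from $i-a$ and $j-a$ to $b/2$ are $|j-i-c|/2$ and
$(j-i+c)/2$, respectively.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lccor}]
Take $m=n$ and $i=j$ in \eqref{ineq1}. For the last assertion set
$\x=(1,0,0,\dots)$, where every Schur function is nonnegative. By
\eqref{sweq}, $Q_{n,j}$ becomes $\binom{n-1}j$, and
$\binom{n-1}j^2\big/\bigl(\binom{n-1}{j-1}\binom{n-1}{j+1}\bigr)$ tends
to $1+\frac1j$ as $n\to\infty$.
\end{proof}

\begin{remark}
The statements about $q$ do not follow from the statements about Schur
functions by specialization. Applying $(q;q)_{m+n}\ps$ gives positivity
only after multiplication by $\qbin{m+n}m$. For this reason the two kinds
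of statement are proved in parallel below.
\end{remark}

For $S=\{i_1<\dots<i_k\}\subseteq[n-1]$ put $i_0:=0$ and $i_{k+1}:=n$.
The differences $i_{l+1}-i_l$ are the \emph{parts} of $S$, and $h_{S,n}$
is the product of the $h_{i_{l+1}-i_l}$. The \emph{ribbon Schur function}
is
\begin{equation}\label{ribeq}
R_{S,n}:=\det\bigl(h_{\beta-\alpha}\bigr)_{\alpha\in\{0\}\cup S,\
\beta\in S\cup\{n\}}
=\sum_{U\subseteq S}(-1)^{|S\setminus U|}h_{U,n},
\end{equation}
where rows and columns are in increasing order and $h_i=0$ for $i<0$.
Since $\ps(h_i)=1/(q;q)_i$, rescaling rows and columns gives
\begin{equation}\label{qribeq}
R_{S,n}(q):=(q;q)_n\ps(R_{S,n})
=\det\left(\qbin\beta\alpha\right)_{\alpha\in\{0\}\cup S,\
\beta\in S\cup\{n\}}.
\end{equation}

A set of integers is \emph{sparse} if no two of its elements are
consecutive. For $\eta\in\{0,1\}$ and $n>\eta$ define
\[
\Gamma_{n,\eta}(\xi):=
\sum_{\substack{S\subseteq\{2,\dots,n-1-\eta\}\\ S\text{ sparse}}}
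R_{S,n}\,\xi^{|S|}.
\]
This polynomial has degree at most $(n-1-\eta)/2$. The next lemma is due
to Gessel (see \cite[Theorem~7.3]{sw} and \cite[Section~3]{swg}). We
include a short derivation from \eqref{sweq}.

\begin{lemma}[Gessel]\label{geslem}
For $n>\eta$,
\[
t^\eta(1+t)^{n-1-\eta}\,\Gamma_{n,\eta}\!\left(\frac t{(1+t)^2}\right)
=\begin{cases}Q_n(t)&\text{if }\eta=0,\\ D_n(t)&\text{if }\eta=1.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $W:=tz^2/(1-(1+t)z)$. Let $W^*:=z/(1-(1+t)z)$ if $\eta=0$, and
$W^*:=W$ if $\eta=1$. Give a part of size $i$ the weight $[z^i]W$, unless
it is the last part, which gets the weight $[z^i]W^*$. The left side is
then the sum, over all $S\subseteq[n-1]$, of $R_{S,n}$ times the product
of the weights of the parts of $S$. Expand by \eqref{ribeq}, and for each
$U$ sum over the ways of subdividing each part of $U$. After multiplying
by $z^n$ and summing over $n\ge1$, we obtain
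\[
\frac{\sum_{i\ge1}f_i^*h_iz^i}{1-\sum_{i\ge1}f_ih_iz^i},
\qquad f_i:=[z^i]\frac W{1+W},\quad f_i^*:=[z^i]\frac{W^*}{1+W}.
\]
Now $W/(1+W)=tz^2/((1-z)(1-tz))$, so $f_i=t[i-1]_t$. If $\eta=1$ then
$f_i^*=f_i$. If $\eta=0$ then $f_i^*=[i]_t=1+f_i$. Adding $1$ to the
fraction therefore gives \eqref{sweq} at $r=0$ and $r=1$, respectively.
\end{proof}

\section{Necklaces and cyclic peaks}\label{necsec}

In this section we prove Theorem~\ref{refth} and recover \eqref{sweq}
from it. We use the letters $a$ and $\bar a$ for $a\ge1$, both of
\emph{value} $a$. A circular word is \emph{primitive} if no nontrivial
rotation fixes it. A \emph{necklace} is either a single unbarred letter
or a primitive circular word of length at least $2$ in which the value
weakly falls after each barred letter and weakly rises after each
unbarred letter.

Given $\s\in\sg_n$ and a $\Dex(\s)$-compatible sequence
$(i_1,\dots,i_n)$, write $\s$ in cycle form, bar the elements of
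$\Exc(\s)$, and replace each $l$ by $i_l$, retaining the bars. For
example, $\s=(1,3,5,2)(4)$ and the sequence $6,6,4,4,1$ give
$(\bar6,\bar4,1,6)(4)$. We need the following bicolored form of the
Gessel--Reutenauer bijection \cite{gr}.

\begin{thm}[{\cite[Theorem~3.2]{sw}}]\label{bijth}
This map is a bijection from the set of all such pairs to the set of
finite multisets of necklaces.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{refth}]
It suffices to work with letters of value at most $N$, for arbitrary $N$.
Give $a$ the weight $x_a$ and $\bar a$ the weight $y_a$. Under the
bijection, fixed points become necklaces of length $1$, and cyclic peaks
become unbarred letters that follow a barred letter. For a necklace $\nu$
let $\wt(\nu)$ be the product of the weights of its letters, with a
factor $v$ for each unbarred letter that follows a barred one. By
Theorem~\ref{bijth}, the left side of \eqref{refeq} is
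\begin{equation}\label{eulerprod}
H(r)\prod_\nu\bigl(1-\wt(\nu)\bigr)^{-1},
\end{equation}
where $\nu$ runs over the necklaces of length at least $2$.

Such a necklace has both barred and unbarred letters, for otherwise it
would be constant and so not primitive. Cut it before each unbarred
letter that follows a barred one. The pieces are \emph{blocks}, by which
we mean words $w'w''$ such that $w'$ is a nonempty weakly increasing word
of unbarred letters, $w''$ is a nonempty weakly decreasing word of barred
letters, and the last value of $w'$ is at most the first value of $w''$.

Form a directed multigraph on $[N]$ with one edge from $a$ to $a'$ for
each block whose first value is $a$ and whose last value is at least
$a'$. The weight of this edge is $v$ times the product of the weights of
the letters of the block. The necklaces $\nu$ correspond to the primitive
closed walks in this graph, taken up to rotation. Sorting blocks by the
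first letter $\bar b$ of $w''$, we see that the weighted adjacency matrix
is $vUV$, where
\[
U_{a,b}:=x_a\prod_{c=a}^b\frac1{1-x_c},\qquad
V_{b,a}:=y_b\prod_{c=a}^b\frac1{1-y_c}\qquad(a\le b),
\]
and $U_{a,b}=V_{b,a}=0$ for $a>b$. Every closed walk is a power of a
unique primitive one. So the logarithm of the product over $\nu$ in
\eqref{eulerprod} is
\[
\sum_{l\ge1}\frac1l\operatorname{tr}\bigl((vUV)^l\bigr)
=-\log\det(I-vUV).
\]
It remains to show that this determinant is $\Phi$. By the Cauchy--Binet
formula it equals
\[
\sum_{k\ge0}(-v)^k\sum_{|K|=|L|=k}\det(U_{K,L})\det(V_{L,K}).
\]

Let $K=\{a_1<\dots<a_k\}$ and $L=\{b_1<\dots<b_k\}$. After its rows and
columns are rescaled, $U_{K,L}$ has entry $1$ where $a_i\le b_j$ and $0$
elsewhere. The $1$'s in each row form a final segment, and the lengths of
these segments weakly decrease down the rows. The matrix is thus
nonsingular exactly when the lengths are $k,k-1,\dots,1$, that is, when
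$a_1\le b_1<a_2\le b_2<\dots<a_k\le b_k$. In that case $U_{K,L}$ and
$V_{L,K}$ are triangular, and the product of their determinants is
$\prod_i\phi_{a_i,b_i}$.
\end{proof}

To recover \eqref{sweq}, let $\Phi_N$ be the part of $\Phi$ involving
only indices at most $N$, and let
$\Psi_N:=\sum_{a=1}^N\Phi_{a-1}\phi_{a,N}/y_N$. Then $\Phi_0=1$,
$\Psi_0=0$, and
\[
\Psi_N=\frac{\Psi_{N-1}+x_N\Phi_{N-1}}{(1-x_N)(1-y_N)},\qquad
\Phi_N=\Phi_{N-1}-vy_N\Psi_N.
\]
Put $H_N(z):=\prod_{c\le N}(1-x_cz)^{-1}$. When $v=1$ and $\y=t\x$,
substitution shows that this recurrence is solved by
\[
\Phi_N=\frac{H_N(t)-tH_N(1)}{1-t},\qquad
\Psi_N=\frac{H_N(1)-H_N(t)}{1-t}.
\]
Letting $N\to\infty$ and replacing $\x$ by $z\x$ turns \eqref{refeq} into
\eqref{sweq}.

\begin{cor}[of Theorem~\ref{refth}]
The series $H(r)/\Phi$ determines the joint distribution of
$(\Des,\Exc,\fix,\cpk)$ on each $\sg_n$.
\end{cor}

\begin{proof}
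If $l\notin\Exc(\s)$ and $l+1\in\Exc(\s)$, then $l\in\Dex(\s)$. So among
positions where a compatible sequence is constant, the excedance
positions come first. Hence any monomial of $F_\s$ determines $\Exc(\s)$,
and we can extract from \eqref{refeq} the terms with a given excedance
set. Setting $\y=\x$ and using the linear independence of the $F_{S,n}$
gives the distribution of $(\Dex,\Exc,\fix,\cpk)$. Finally, $\Dex(\s)$
and $\Exc(\s)$ determine $\Des(\s)$. Indeed, if exactly one of $l,l+1$
lies in $\Exc(\s)$, then $l$ is a descent precisely when $l\in\Exc(\s)$.
Otherwise $l$ is a descent precisely when $l\in\Dex(\s)$.
\end{proof}

\section{Noncrossing matchings and products}\label{prodsec}

The proof of Theorem~\ref{prodth} has four steps. In Step~1 we recall how
a product of complementary minors expands into positive pieces indexed by
noncrossing matchings. In Step~2 we encode the pairs of sparse sets with
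a given union as signings of a graph. In Step~3 we find the total
contribution of each matching. In Step~4 we return to the variables $t$
and $u$.

\subsection{Step 1: Temperley--Lieb immanants}

Let $X$ be a $d\times d$ matrix. Take \emph{row points} $1,\dots,d$ and
\emph{column points} $1',\dots,d'$, in the linear order
\begin{equation}\label{order}
1<2<\dots<d<d'<\dots<2'<1'.
\end{equation}
A perfect matching of these $2d$ points is \emph{noncrossing} if, for
each of its edges, the points strictly between the two ends are matched
among themselves. A \emph{signing} $\eps$ gives each point a sign $+$ or
$-$. It is \emph{proper} for a graph if the two ends of every edge have
opposite signs. Put
\[
I(\eps):=\{i:\eps(i)=+\},\qquad J(\eps):=\{j:\eps(j')=-\}.
\]
When these two sets have the same size, let $\Delta_\eps(X)$ be the minor
of $X$ with rows $I(\eps)$ and columns $J(\eps)$, multiplied by the minor
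with the remaining rows and columns.

For each noncrossing perfect matching $\tau$, Rhoades and Skandera
\cite{rs1} define a polynomial $\Imm_\tau(X)$ in the entries of $X$,
called a \emph{Temperley--Lieb immanant}. We use only the following
properties.

\begin{thm}[Rhoades and Skandera]\label{rsth}\
\begin{enumerate}
\item If $|I(\eps)|=|J(\eps)|$, then
$\Delta_\eps(X)=\sum_\tau\Imm_\tau(X)$, summed over the $\tau$ for which
$\eps$ is proper \cite[Proposition~4.3]{rs1}.
\item If $X=(h_{\beta_j-\alpha_i})$ for weakly increasing integer
sequences $\alpha$ and $\beta$, then $\Imm_\tau(X)$ is Schur positive
\cite[Propositions~3 and~5]{rs2}.
\item Suppose $X$ is the path matrix of a weighted acyclic directed graph
embedded in a disk, with sources $1,\dots,d$ and sinks $1',\dots,d'$ on
the boundary in the cyclic order \eqref{order}. Then $\Imm_\tau(X)$ is a
polynomial in the edge weights with nonnegative integer coefficients
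\cite[Theorem~3.1]{rs1}.
\end{enumerate}
\end{thm}

The matrices in (2) are the generalized Jacobi--Trudi matrices. The proof
of (2) in \cite{rs2} relies on a theorem of Haiman \cite{ha}, and a
combinatorial proof was given by Nguyen and Pylyavskyy \cite{np}.

\begin{lemma}\label{qlem}
If $X=\bigl(\qbin{\beta_j}{\alpha_i}\bigr)$ for weakly increasing
sequences $\alpha,\beta$ in $\{0,\dots,n\}$, then $\Imm_\tau(X)$ is a
positive polynomial in $q$.
\end{lemma}

\begin{proof}
Take the lattice points $(a,b)$ with $0\le b\le a\le n$. Join them by
east steps $(a,b)\to(a+1,b)$ of weight $q^b$ and south steps
$(a,b)\to(a,b-1)$ of weight $1$. The paths from $(\alpha_i,\alpha_i)$ to
$(\beta_j,0)$ have total weight
$h_{\beta_j-\alpha_i}(1,q,\dots,q^{\alpha_i})=\qbin{\beta_j}{\alpha_i}$.
Attach source $i$ to $(\alpha_i,\alpha_i)$, and $(\beta_j,0)$ to sink
$j'$, by edges of weight $1$ outside the triangle. Since $\alpha$ and
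$\beta$ are weakly increasing, this can be done without crossings and in
the cyclic order \eqref{order}. Now apply Theorem~\ref{rsth}(3).
\end{proof}

\subsection{Step 2: pairs of sparse sets}

Fix $\eta\in\{0,1\}$ and $\eta<m\le n$. For a multiset $M$ of positive
integers, let $\mathcal P(M)$ be the set of pairs $(S,T)$ of sparse sets
such that
\[
S\subseteq[m-1-\eta],\qquad T\subseteq[n-1-\eta],
\]
and the multiset union of $S$ and $T$ is $M$. Assume that $\mathcal P(M)$
is not empty. List $M$ as $w_1\le\dots\le w_{d-2}$, and let $\ell$ be the
number of $w_i$ that are less than $m$. By looking at any one pair in
$\mathcal P(M)$ we find the following.
\begin{itemize}
\item[(M1)] We have $w_{i+2}\ge w_i+2$, since two of any three elements
lie in the same sparse set.
\item[(M2)] All $w_i$ are at most $n-1-\eta$. The elements
$w_{\ell+1},\dots,w_{d-2}$ are distinct, since they all lie in $T$.
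\item[(M3)] Call $M$ \emph{special} if $\eta=1$ and $m-1\in M$. In this
case $m-1$ lies in $T$ and not in $S$. Hence $w_\ell=m-1$ is not
repeated, $m\notin M$, and $m<n$.
\end{itemize}
Label the row points and the column points by
\begin{align*}
(\alpha_1,\dots,\alpha_d)&:=(0,0,w_1,\dots,w_{d-2}),\\
(\beta_1,\dots,\beta_d)&:=(w_1,\dots,w_\ell,m,w_{\ell+1},\dots,w_{d-2},n),
\end{align*}
and let $X_M:=(h_{\beta_j-\alpha_i})$. Both sequences are weakly
increasing. Call $j'$ \emph{pinned} if $\beta_j>m$. By (M2),
\[
m=\beta_{\ell+1}\le\beta_{\ell+2}<\dots<\beta_d=n.
\]
So there are at most $n-m$ pinned points, and every $j'$ with
$j\ge\ell+3$ is pinned. If $M$ is special, then $(\ell+2)'$ is pinned as
well.

\begin{defn}
Let $\kappa$ be the noncrossing perfect matching with edges
\begin{gather*}
\{1,2\},\qquad \{i+2,i'\}\quad(1\le i\le\ell),\\
\{(\ell+1)',(\ell+2)'\},\qquad \{i,i'\}\quad(\ell+3\le i\le d).
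\end{gather*}
Let $E$ consist of the edges $\{i,i+1\}$ with $3\le i<d$ and
$\alpha_{i+1}-\alpha_i\le1$, together with $\{\ell',(\ell+1)'\}$ if $M$
is special. A signing is \emph{admissible} if it is proper for
$\kappa\cup E$ and gives every pinned point the sign $+$.
\end{defn}

For example, let $m=n=5$, $\eta=0$ and $M=\{2,4\}$. Then
$\alpha=(0,0,2,4)$ and $\beta=(2,4,5,5)$. The edges of $\kappa$ are
$\{1,2\}$, $\{3,1'\}$, $\{4,2'\}$, $\{3',4'\}$, the set $E$ is empty, and
no point is pinned.

For an admissible signing $\eps$, let $S(\eps)$ and $T(\eps)$ consist of
the labels $\alpha_i$, $i\ge3$, with $\eps(i)=+$ and $\eps(i)=-$,
respectively.

\begin{lemma}\label{signlem}
If $\eps$ is admissible, then $(S(\eps),T(\eps))\in\mathcal P(M)$,
$|I(\eps)|=|J(\eps)|=|S(\eps)|+1$, and
\[
\Delta_\eps(X_M)=R_{S(\eps),m}\,R_{T(\eps),n}.
\]
Each pair in $\mathcal P(M)$ comes from exactly $2^\delta$ admissible
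signings, where $\delta$ does not depend on the pair.
\end{lemma}

\begin{proof}
Write $S=S(\eps)$ and $T=T(\eps)$. By (M1), two of the row points
$3,\dots,d$ whose labels differ by at most $1$ are consecutive, so they
are joined in $E$. Hence $S$ and $T$ are sparse sets without repetitions.
Each row point $i\ge\ell+3$ is joined to the pinned point $i'$, so it has
sign $-$. Thus $S\subseteq[m-1]$. If $M$ is special, the path
$(\ell+2)',(\ell+1)',\ell',\ell+2$ in $\kappa\cup E$ has signs $+,-,+,-$,
so $m-1\notin S$. With (M2) this shows that $(S,T)\in\mathcal P(M)$.

The row points $1$ and $2$ have opposite signs. So the rows in $I(\eps)$
have labels $\{0\}\cup S$, and the other rows have labels $\{0\}\cup T$.
For $j\le\ell$ we have $\beta_j=\alpha_{j+2}$, and $j\in J(\eps)$ exactly
when $j+2\in I(\eps)$. Among the columns $j>\ell$, exactly one lies in
$J(\eps)$, namely $\ell+1$ or $\ell+2$. It is not pinned, so its label is
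$m$. Therefore the columns in $J(\eps)$ have labels $S\cup\{m\}$, and the
other columns have labels $T\cup\{n\}$. The formula for $\Delta_\eps$ now
follows from \eqref{ribeq}.

Conversely, let $(S,T)\in\mathcal P(M)$. The signs of the row points are
determined by $(S,T)$, except that two rows with the same label can
receive their opposite signs in either order. The edges of $\kappa$ then
determine the sign of $j'$ for $j\le\ell$ and for $j\ge\ell+3$, and the
latter signs are $+$. The points $(\ell+1)',(\ell+2)'$ can be signed in
one way if $(\ell+2)'$ is pinned, and in two ways otherwise. All the
resulting signings are proper for $E$. For the edges between row points,
this is because $S$ and $T$ are sparse. If $M$ is special, then $\ell'$
has sign $+$ and $(\ell+1)'$ has sign $-$ by (M3). The number of choices
made is a power of $2$ that does not depend on $(S,T)$.
\end{proof}

\subsection{Step 3: the components}

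For a noncrossing perfect matching $\tau$, let $G_\tau$ be the graph with
edge set $\tau\cup\kappa\cup E$. The next lemma is the key to the proof.

\begin{lemma}\label{altlem}
Each connected component $C$ of $G_\tau$ has exactly two proper signings.
They are the two signings that alternate when the points of $C$ are read
in the order \eqref{order}.
\end{lemma}

\begin{proof}
A connected graph has at most two proper signings. So it is enough to
show that an even number of points of $C$ lie strictly between the ends
of any edge of $C$. For an edge of $E$ there are no points between the
ends. For an edge of $\tau$, the points between the ends are matched
among themselves by $\tau$, and the partner of a point of $C$ is again in
$C$. Hence those that lie in $C$ come in pairs. The same argument applies
to $\kappa$.
\end{proof}

\begin{prop}\label{keyprop}
For every multiset $M$, the polynomial
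\begin{equation}\label{keyeq}
\sum_{(S,T)\in\mathcal P(M)}R_{S,m}R_{T,n}\,\xi^{|S|}\zeta^{|T|}
\end{equation}
is a linear combination of the polynomials
$(\xi\zeta)^a(\xi+\zeta)^b\zeta^c$, where $a,b\ge0$ and $0\le c\le n-m$,
with positive coefficients. The same holds with $R_{S,m}(q)R_{T,n}(q)$ in
place of $R_{S,m}R_{T,n}$.
\end{prop}

\begin{proof}
We may assume that $\mathcal P(M)$ is not empty. By Lemma~\ref{signlem}
and Theorem~\ref{rsth}(1), the polynomial \eqref{keyeq} equals
\begin{equation}\label{immeq}
\frac1{2^\delta\,\xi\zeta}\sum_\tau\Imm_\tau(X_M)\,Z_\tau,
\qquad
Z_\tau:=\sum_\eps\xi^{|I(\eps)|}\zeta^{\,d-|I(\eps)|},
\end{equation}
where $\eps$ runs over the proper signings of $G_\tau$ that give every
pinned point the sign $+$.

The components of $G_\tau$ can be signed independently, so $Z_\tau$ is a
product with one factor for each component. Let $C$ be a component with
$k$ row points. These are the first $k$ points of $C$. The pinned points
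of $C$, if there are any, come directly after them, because the pinned
points directly follow $d$ in \eqref{order}. By Lemma~\ref{altlem} there
are three cases.

\textbf{Case 1:} $C$ has no pinned point. Both alternating signings
occur. The factor is $2(\xi\zeta)^{k/2}$ if $k$ is even, and
$(\xi\zeta)^{(k-1)/2}(\xi+\zeta)$ if $k$ is odd.

\textbf{Case 2:} $C$ has one pinned point. It is the $(k+1)$st point of
$C$ and has sign $+$, so the last row point of $C$, if any, has sign $-$.
The factor is $(\xi\zeta)^{k/2}$ if $k$ is even, and
$(\xi\zeta)^{(k-1)/2}\zeta$ if $k$ is odd.

\textbf{Case 3:} $C$ has two or more pinned points. Two of them are
consecutive in $C$ and cannot both have sign $+$. The factor is $0$.

At most $n-m$ components fall under Case~2, and the component containing
the edge $\{1,2\}$ has $k\ge2$. Hence each nonzero $Z_\tau$ is a power of
$2$ times $(\xi\zeta)^{a+1}(\xi+\zeta)^b\zeta^c$, with $a,b\ge0$ and
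$0\le c\le n-m$. The first assertion now follows from \eqref{immeq} and
Theorem~\ref{rsth}(2).

For the second assertion, replace $X_M$ by
$\bigl(\qbin{\beta_j}{\alpha_i}\bigr)$. Then use \eqref{qribeq} in place
of \eqref{ribeq}, and Lemma~\ref{qlem} in place of
Theorem~\ref{rsth}(2).
\end{proof}

In the example of Step~2, we have $Z_\kappa=4\xi\zeta(\xi+\zeta)^2$. The
matching $\tau$ with edges $\{1,2\}$, $\{3,4\}$, $\{1',2'\}$,
$\{3',4'\}$ gives $Z_\tau=8(\xi\zeta)^2$.

\subsection{Step 4: the change of variables}

\begin{proof}[Proof of Theorem~\ref{prodth}]
Take $\eta=0$ for $Q_n$ and $A_n$, and $\eta=1$ for $D_n$ and $B_n$. For
$A_n$ and $B_n$ we read $\Gamma_{n,\eta}$ with $R_{S,n}(q)$ in place of
$R_{S,n}$. Lemma~\ref{geslem} then holds for these sequences too, as we
see by applying $(q;q)_n\ps$.

If $m=0$, the theorem says that $P_n(u)$ has positive coefficients and
degree at most $n$, which is clear from \eqref{sweq} and the definitions.
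If $m=\eta=1$, then $P_m=0$. So assume that $m>\eta$.

Summing Proposition~\ref{keyprop} over all multisets $M$ that do not
contain $1$ gives
\begin{equation}\label{gammaeq}
\Gamma_{m,\eta}(\xi)\,\Gamma_{n,\eta}(\zeta)
=\sum_{a,b\ge0}\ \sum_{c=0}^{n-m}
C'_{a,b,c}\,(\xi\zeta)^a(\xi+\zeta)^b\zeta^c
\end{equation}
with positive $C'_{a,b,c}$. Fix a term with $C'_{a,b,c}\ne0$. There is no
cancellation on the right side, so comparing degrees in $\xi$ and in
$\zeta$ shows that the integers
\[
e:=m-1-\eta-2(a+b),\qquad f:=n-1-\eta-2(a+b+c)
\]
are nonnegative. Note that $f-e=n-m-2c$.

Substitute $\xi=t/(1+t)^2$ and $\zeta=u/(1+u)^2$ in \eqref{gammaeq}, and
multiply by $(tu)^\eta(1+t)^{m-1-\eta}(1+u)^{n-1-\eta}$. By
Lemma~\ref{geslem} the left side becomes $P_m(t)P_n(u)$. Our term becomes
$C'_{a,b,c}$ times
\[
(tu)^{a+\eta}\bigl((t+u)(1+tu)+4tu\bigr)^b\cdot u^c(1+t)^e(1+u)^f .
\]
The part before the dot is a polynomial in $t+u$ and $tu$ with
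nonnegative coefficients. So is $\Pi:=(1+t)(1+u)$. If $f\ge e$, the part
after the dot is
\[
\Pi^e\,u^c(1+u)^{f-e},
\]
and $u^c(1+u)^{f-e}$ has degree $n-m-c\le n-m$. If $f<e$, it is
\[
\Pi^f\,u^{n-m-c}(u+tu)^{e-f}
=\Pi^f\sum_{i=0}^{e-f}\binom{e-f}i(tu)^i\,u^{c-i},
\]
where $0\le n-m-c\le c-i\le n-m$. In both cases the term has the form
required in \eqref{prodeq}.
\end{proof}

\section{Descent number and cycle type}\label{dessec}

For a partition $\lambda$ of $n$, let $Q_{\lambda,j}$ and
$a_{\lambda,j}(q,p)$ be the sums of $F_{\Dex(\s),n}$ and of
$q^{\maj(\s)}p^{\des(\s)}$, respectively, over the permutations of cycle
type $\lambda$ with $j$ excedances.

\subsection{Limits of log-concavity}

Conjecture~5.7 of \cite{sw} also asserts log-concavity in $j$ of
\[
A_{n,j,k}(q,p):=\sum_{\substack{\s\in\sg_n\\ \exc(\s)=j,\ \fix(\s)=k}}
q^{\maj(\s)-j}p^{\des(\s)}.
\]
Schur log-concavity of the $Q_{\lambda,j}$ is suggested in
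\cite[Remark~5.12]{sw}. Corollary~\ref{lccor} cannot be extended in
either way.

\begin{prop}\
\begin{enumerate}
\item The polynomial
$A_{12,5,0}(q,p)^2-A_{12,4,0}(q,p)A_{12,6,0}(q,p)$ is negative at $q=1$
for all large $p$.
\item The function $Q_{(4,4),3}^2-Q_{(4,4),2}\,Q_{(4,4),4}$ is not Schur
positive.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The only element of $\sg_{12}$ with $11$ descents is the decreasing
permutation, which is a derangement with $6$ excedances. So the square
has degree at most $20$ in $p$. The permutation
\[
12,\ 11,\ 10,\ 9,\ 4,\ 3,\ 2,\ 1,\ 8,\ 7,\ 6,\ 5
\]
is a derangement with $4$ excedances and $10$ descents. So the subtracted
product has degree $21$ in $p$.

(2) By Theorem~\ref{bijth}, the value of $Q_{(4,4),j}$ at
$\x=(1,0,0,\dots)$ counts the multisets of two necklaces of length $4$ on
the letters $1,\bar1$ with $j$ bars in all. There are three such
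necklaces, namely $(\bar1,1,1,1)$, $(\bar1,\bar1,1,1)$ and
$(\bar1,\bar1,\bar1,1)$. The values for $j=2,3,4$ are thus $1,1,2$, and
the function in question takes the value $-1$.
\end{proof}

The example in (2) falls within the range of the computer check reported
in \cite[Remark~5.12]{sw}, and so corrects that report.

\subsection{Unimodality in $q$}

We say that a polynomial $\sum_ic_iq^i$ with nonnegative coefficients is
\emph{unimodal about $\theta$} if the sequence $(c_i)_{i\in\mathbb Z}$ is
symmetric about $\theta$ and weakly increasing for $i\le\theta$. Sums of
such polynomials with a common center are of the same kind. Products are
of the same kind as well, and the centers add. The Gaussian polynomial
$\qbin ba$ is unimodal about $a(b-a)/2$. See \cite{st2} for these facts.
The next theorem is \cite[Conjecture~5.17]{sw}.

\begin{thm}\label{unith}
Let $\lambda\vdash n$ have exactly $k$ parts equal to $1$. For all $d$
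and $j$, the coefficient of $p^d$ in $a_{\lambda,j}(q,p)$ is unimodal
about $j+(nd-n+k)/2$.
\end{thm}

The proof combines three known results.
\begin{itemize}
\item[(a)] Each $Q_{\lambda,j}$ is Schur positive (Henderson and Wachs
\cite[Theorem~1.1]{hw}).
\item[(b)] For $\nu\vdash N$, the sum of $q^{\maj(T)}$ over the standard
Young tableaux $T$ of shape $\nu$ with $i$ descents is unimodal about
$Ni/2$ (Kirillov and Reshetikhin \cite{kire}; see also \cite{gos,ke}).
\item[(c)] Let $\pi\in\sg_N$ have $e$ descents. The sum of $q^{\maj}$
over the shuffles of $\pi$ with the word $N+1,\dots,N+k$ that have $d$
descents is $q^{\maj(\pi)}K_{d,e}$, where
\[
K_{d,e}:=q^{d(d-e)}\qbin{N-e}{d-e}\qbin{k+e}d .
\]
This is a case of Stanley's shuffle theorem \cite{st1}.
\end{itemize}
Shuffles with an increasing word are also used to handle fixed points in
\cite[Section~3]{hw}.

\begin{proof}[Proof of Theorem~\ref{unith}]
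Write $\lambda=(\mu,1^k)$ and $N:=n-k$. If $N=0$, only the identity
permutation is counted and the claim is clear. Assume that $N\ge2$. Let
$g_e$ be the coefficient of $p^e$ in $q^{-j}a_{\mu,j}(q,p)$. It vanishes
unless $1\le e\le N-1$.

Permutations of type $\mu$ do not fix $1$. So by \eqref{dexeq}, $g_e$ is
the image of $Q_{\mu,j}$ under the linear map that sends $F_{S,N}$ to
$q^{\Sigma S}$ if $|S|=e-1$, and to $0$ otherwise. A Schur function is
the sum of $F_{\Des(T),N}$ over the standard tableaux $T$ of its shape
\cite[Theorem~7.19.7]{st3}. Hence (a) and (b) show that $g_e$ is unimodal
about $N(e-1)/2$.

By \cite[Lemma~2.4 and Corollary~6.1]{sw},
\[
a_{\lambda,j}(q,p)=q^j(p;q)_{n+1}\sum_{m\ge0}p^m
\sum_{i=0}^kq^{im}\,\ps_m(h_{k-i}\,Q_{\mu,j}).
\]
Here $\sum_iq^{im}\ps_m(h_{k-i})=\ps_{m+1}(h_k)$. For $1\le e\le N-1$
choose $\pi_e\in\sg_N$ with $e$ descents. By \eqref{speceq},
\[
\ps_m(Q_{\mu,j})=\sum_eg_e\,q^{-\maj(\pi_e)}\,
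\ps_{m+1}(F_{\Des(\pi_e),N}).
\]
The product $F_{\Des(\pi_e),N}\,h_k$ is the sum of $F_{\Des(w),n}$ over
the shuffles $w$ of $\pi_e$ with $N+1,\dots,N+k$
\cite[Exercise~7.93]{st3}. Using \eqref{speceq} once more, and then (c),
we obtain
\[
a_{\lambda,j}(q,p)=\sum_dp^d\sum_eq^j\,g_e\,K_{d,e}.
\]
Each product $q^jg_eK_{d,e}$ is unimodal about
\begin{multline*}
j+\frac{N(e-1)}2+d(d-e)+\frac{(d-e)(N-d)}2+\frac{d(k+e-d)}2\\
=j+\frac{nd-N}2 .
\end{multline*}
This center does not depend on $e$, and the theorem follows.
\end{proof}

\section{Related symmetric functions}\label{othersec}

The function $Q_{n,j}$ is the Frobenius characteristic of the cohomology
$H^{2j}$ of the toric variety of the Coxeter complex of $\sg_n$
\cite[Theorem~7.4]{sw}. Corollary~\ref{lccor} therefore says that the sum
of $j+1$ copies of
$\operatorname{Ind}_{\sg_n\times\sg_n}^{\sg_{2n}}
(H^{2j-2}\otimes H^{2j+2})$ embeds in the sum of $j$ copies of
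$\operatorname{Ind}_{\sg_n\times\sg_n}^{\sg_{2n}}(H^{2j}\otimes H^{2j})$.

The involution $\omega$ preserves Schur positivity. It takes $Q_{n,j}$ to
the enumerator of the words of length $n$ with $j$ descents and no two
equal adjacent letters \cite[Section~7]{sw}. So Theorem~\ref{prodth} and
Corollary~\ref{ineqcor} hold for these enumerators.

Equation \eqref{gammaeq} has the same form as \eqref{prodeq}. Hence the
inequalities of Corollary~\ref{ineqcor} also hold, when $\eta<m\le n$,
for the coefficients of the $\Gamma_{n,\eta}$, which are the
$\gamma$-coefficients of $Q_n(t)$ and $D_n(t)/t$.

The binomial Eulerian symmetric functions are
$\widetilde Q_n(t):=h_n+t\sum_{i=1}^nh_{n-i}Q_i(t)$. By
\cite[Section~3]{swg}, $\widetilde Q_n(t)$ is the sum of
$R_{S,n}\,t^{|S|}(1+t)^{n-2|S|}$ over all sparse $S\subseteq[n-1]$.
Theorem~\ref{prodth} holds for these functions as well. In Step~4 one
takes $\eta=0$, sums over all multisets $M$, and replaces the exponents
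$m-1$ and $n-1$ by $m$ and $n$.

Our method treats products of two factors only. We do not know whether
all minors of the matrix $(Q_{n,j-i})_{i,j\ge0}$ are Schur positive.
Corollary~\ref{ineqcor} gives this for minors of order $2$. A positive
answer for all orders would lift the real-rootedness theorem of \cite{bv}
for $Q_n(t)$ to the level of Schur coefficients.

\end{document}
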